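\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathrm F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm d}
\newcommand{\Dd}{\mathrm D}
\newcommand{\T}{\mathsf T}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}

\title{Deterministic volume approximation for spectrahedra\\ in subexponential time}
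\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether randomness is needed to compute the volume of a slice of the positive-semidefinite (PSD) cone. Our main result is a deterministic algorithm that approximates the volume of any spectrahedron defined by an $n\times n$ linear matrix inequality, to inverse-polynomial relative error, in $\exp(O(n^{1.95}))$ operations. This is subexponential in the ambient dimension $n(n+1)/2$, which is impossible with a membership oracle. The algorithm makes no assumption on the number or the structure of the affine constraints. It also computes normalizing constants of exponential distributions on truncated PSD cones and of Wishart distributions on arbitrary graphs. The key idea is to write the hard PSD constraint as a mixture of logarithmic barriers, indexed by a matrix of rank $n^{17/18}$ that we can enumerate. We prove that each barrier confines the whole spectrum of a sample to a narrow window, and that inside this window Langevin dynamics needs only bounded independence.
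\end{abstract}

\section{Introduction}

Dyer, Frieze, and Kannan~\cite{DFK} showed that the volume of a convex body can be approximated in randomized polynomial time. Their algorithm and its successors reduce the problem to sampling. For bodies described by explicit constraints, samplers built from self-concordant barriers form an active line of work~\cite{KN,Nar,KV,CK,GSTY}. In particular, Chen and Kook~\cite{CK} recently proved that a weighted Dikin walk on a truncated cone of $n\times n$ PSD matrices mixes from a warm start in $\widetilde O(n^4)$ steps, the square of the ambient dimension.

All of these algorithms are randomized, and in the oracle model they must be. B\'ar\'any and F\"uredi~\cite{BF1,BF2} proved that a deterministic algorithm needs exponentially many membership queries to approximate a $d$-dimensional volume within a constant factor. The deterministic oracle algorithms of Dadush and Vempala~\cite{DV,Dad} reach relative error $\veps$ in time $(d/\veps)^{O(d)}$. The lower bound does not apply to an algorithm that reads the constraints. Whether an explicit description can replace randomness is a long-standing question.

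The known answers either lose an exponential factor or restrict the body. For polytopes, Barvinok and Rudelson~\cite{BR} lose a factor exponential in the codimension in polynomial time, and Tandon~\cite{Tan} loses $2^{O(d)}$ in quasi-polynomial time. For spectrahedra, the closest work is by Do\u{g}an, Leake, and Ravichandran~\cite{DLR}. They extend the maximum-entropy formula of Barvinok and Hartigan~\cite{BH} to slices of the PSD cone, and their formula is accurate when the number of affine constraints is sufficiently small relative to the size of the cone. To our knowledge, nothing better than exponential time was known for a general slice whose dimension and codimension are both of order $n^2$.

We give a subexponential algorithm for all slices (Theorem~\ref{thm:main}). It has three steps. First, a Gaussian integral over $n\times2\beta$ matrices writes the uniform measure as a mixture of measures with density proportional to $(\det X)^\beta e^{-\inner{\Theta,X}}$. For $\beta\approx n^{17/18}$ the mixing variable has $o(n^2)$ coordinates, so we sum over a grid. Second, Theorem~\ref{thm:window} shows that under each such measure \emph{all} eigenvalues of $X$, normalized by the mean, lie in a window of ratio $\widetilde O((n/\beta)^4)$. This holds although $\beta$ is much smaller than $n$ and the slice is arbitrary. Third, Theorem~\ref{thm:prg} derandomizes Langevin dynamics for potentials that are smooth in the operator norm.

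Several ingredients come from earlier work. The mixture is the matrix form of the Gamma augmentation that Gu, Shi, Tian, and Yang~\cite{GSTY} use to sample polytopes. We enumerate the auxiliary variable, whereas they sample it. Annealing in the barrier weight follows Kook and Vempala~\cite{KV}. We pass from a scalar Poincar\'e inequality to matrix concentration by the symmetrization argument of Huang and Tropp~\cite{HT}. Replacing Gaussian increments block by block with moment-matching ones is standard in pseudorandomness~\cite{MZ,Kane} and in cubature on Wiener space~\cite{LyV}.

Table~\ref{tab} compares the deterministic guarantees.

\begin{table}[h]
\centering\small
\caption{Deterministic algorithms for a $d$-dimensional slice of the $n\times n$ PSD cone.}\label{tab}
\begin{tabular}{llll}
\toprule
Reference & Class & Accuracy & Time\\
\midrule
\cite{DV,Dad} & All convex bodies & $1+\veps$ & $(d/\veps)^{O(d)}$\\
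\cite{DLR} & Few affine constraints & Asymptotic formula & Polynomial\\
Theorem~\ref{thm:main} & All slices & $1+n^{-O(1)}$ & $\exp(O(n^{1.95}))$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

This section fixes the setting and records the standard facts that we use.

\subsection{Basic setup and notation}

We take $n$ to be sufficiently large. The symbols $c$, $C$, and $\lesssim$ hide universal constants, and $\widetilde O$ hides powers of $\log n$. Exponents in $n^{O(1)}$ may depend on the fixed constant $A$ in the statement under consideration. A quantity is \emph{negligible} if it is smaller than every inverse power of $n$.

\paragraph{Slices of the PSD cone.}
Let $0\le m\le n^{1.9}$. Let $\V$ be the space of symmetric block-diagonal matrices with one $n\times n$ block and $m$ blocks of size one, equipped with the Frobenius inner product. The scalar blocks are slacks of linear inequalities. The matrices have size $\nu:=n+m$, and both $\nu$ and $\dim\V$ are at most $n^2$.

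Let $L\subseteq\V$ be an affine subspace with direction space $E$ and dimension $d\ge1$. We assume that $\K:=\{X\in L:X\succ0\}$ is nonempty. For $\Theta\in\V$ and $t\ge0$, define
\[
Z(\Theta,t):=\int_\K(\det X)^t\,e^{-\inner{\Theta,X}}\,\D X\,,
\]
and let $\mu_{\Theta,t}$ be the corresponding probability measure, which is log-concave. A congruence $X\mapsto B^{-1/2}XB^{-1/2}$ with $B\in\V$ and $B\succ0$ maps this family to a family of the same form and multiplies $Z$ by an explicit factor.

We call the data \emph{tame} if $I\in L$, $n^{-O(1)}I\preceq\Theta\preceq n^{O(1)}I$, and $t\le n^{O(1)}$.

\paragraph{Computation.}
We count arithmetic operations on real numbers. After an initial centering step, elementary functions, eigendecompositions, one-dimensional integrals, and Gaussian quantiles are needed only to inverse-polynomial accuracy. Each therefore costs $n^{O(1)}$ operations.

\subsection{Log-concave measures}

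\begin{fact}\label{fact:tail}
Let $X$ have density proportional to $e^{-P}$ on a $d$-dimensional convex set, with $P$ convex. Then $\E e^{(P(X)-\inf P)/2}\le2^d$. In particular, $P(X)-\inf P$ has $L^2$-norm $O(d)$.
\end{fact}

\begin{fact}[{\cite{LV}}]\label{fact:1d}
A nonnegative log-concave random variable $\xi$ satisfies $\Prob(\xi\ge\E\xi)\ge1/e$ and $\Var\xi\lesssim(\E\xi)^2$.
\end{fact}

\begin{fact}[Brascamp--Lieb~\cite{BL}]\label{fact:BL}
If $P$ is $C^2$ with $\nabla^2P\succ0$ on an open convex set, then $\Var g\le\E[\nabla g^\T(\nabla^2P)^{-1}\nabla g]$ under the density proportional to $e^{-P}$, for every $C^1$ function $g$ with finite variance.
\end{fact}

\begin{fact}\label{fact:strong}
Let $\pi\propto e^{-U}$ on $\R^d$, where $I\preceq\nabla^2U\preceq\kappa I$, and let $y_*$ minimize $U$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi(S)=\Phi(z)$, where $\Phi$ is the Gaussian distribution function, then the closed unit neighborhood of $S$ has measure at least $\Phi(z+1)$~\cite{BaL}.
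\item $\E_\pi\norm{y-y_*}^2\le d$. For $\tau\le1/\kappa$, the chain
\begin{equation}\label{eq:euler}
y_{i+1}=y_i-\tau\nabla U(y_i)+\sqrt{2\tau}\,\xi_i
\end{equation}
with independent standard Gaussian $\xi_i$ satisfies $W_2(y_M,\pi)\le(1-\tau)^MW_2(y_0,\pi)+2\kappa\sqrt{\tau d}$~\cite{Dal}.
\end{enumerate}
\end{fact}

We also need crude bounds, with polynomial losses. They are proved in \S\ref{app}, together with Fact~\ref{fact:tail}.

\begin{lemma}[Crude spectral bounds]\label{lem:crude}
For tame data and $X\sim\mu_{\Theta,t}$, we have $\E\Tr X\le n^{O(1)}$. If $\veps\ge n^{-O(1)}$, then $n^{-O(1)}I\preceq X\preceq n^{O(1)}I$ with probability at least $1-\veps$.
\end{lemma}

\section{Main results}

We first state the algorithmic theorem, then the two results behind it, and finally its consequences.

\subsection{Deterministic integration over slices of the PSD cone}

Suppose that $\inner{\Theta,X}-\log\det X$ is bounded below on $\K$. This holds if $\K$ is bounded or $\Theta\succ0$. For a given point $X_0\in\K$, let $\Delta_0$ be the difference between the value of this function at $X_0$ and its infimum.

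\begin{theorem}[Deterministic integration]\label{thm:main}
Fix $A\ge1$. There is a deterministic algorithm that, given $L$, $\Theta$, $X_0$, an exponent $\alpha\in[0,n^A]$, and an accuracy $\veps\in[n^{-A},1/2]$, computes $Z(\Theta,\alpha)$ within a factor $1\pm\veps$ in
\[
\exp\bigl(O(n^{1.95})\bigr)+(1+\Delta_0)\,n^{O(1)}
\]
operations. The implicit constants depend only on $A$.
\end{theorem}

The volume is the case $\Theta=0$ and $\alpha=0$. When $d\asymp n^2$, the first term is $\exp(O(d^{0.975}))$. The term involving $\Delta_0$ is the cost of one interior-point centering.

\subsection{A spectral window and bounded independence}

A union bound over a net of directions controls the top eigenvalue of a sample from $\mu_{\Theta,t}$. At the bottom of the spectrum it loses a factor exponential in $n/t$. The next theorem loses only a power of $n/t$.

\begin{theorem}[Spectral window]\label{thm:window}
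Let $\sigma\in[n^{-1/2},1]$, $t\ge\sigma n$, and $\Theta\succ0$. If $X\sim\mu_{\Theta,t}$ has mean $\bar X$, then, with probability at least $1-e^{-\log^2n}$,
\[
\frac{c\,\sigma^3}{\log^8n}\,\bar X\preceq X\preceq\frac{C\log^4n}{\sigma}\,\bar X\,.
\]
\end{theorem}

\begin{theorem}[Langevin dynamics with bounded independence]\label{thm:prg}
Fix $A\ge1$, $\gamma\in(0,1/4]$, and constants $C_2,C_3,\ldots\ge1$. Let $E\subseteq\V$ be a subspace, let $1\le\kappa,\lambda\le n^A$, and let $U:E\to\R$ be smooth. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $I\preceq\nabla^2U\preceq\kappa I$ and $\norm{\nabla U(0)}_\F\le n^A$;
\item for all $j\ge2$ and $y,H_1,\ldots,H_j\in E$,
\[
\norm{\Dd^j\nabla U(y)[H_1,\ldots,H_j]}_\F\le C_j\lambda^{j-1}\norm{H_1}_\F\prod_{i=2}^j\norm{H_i}_\op\,.
\]
\end{enumerate}
Then $\E y$ and $\E U(y)$ under the density proportional to $e^{-U}$ can be computed deterministically, to additive error $n^{-A}$, with $\exp(O(\lambda^2n^{3/2+5\gamma}))$ operations and evaluations of $U$ and $\nabla U$.
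\end{theorem}

\paragraph{Why the operator norm?}
Condition~(ii) is where the explicit description enters. A Gaussian increment of duration $h$ has Frobenius norm about $n\sqrt h$, but operator norm only about $\sqrt{nh}$. The operator norm is controlled by traces of fixed powers, so it stays small when the increment has only bounded independence. A membership oracle offers no such control.

\subsection{Spectrahedra, truncated PSD cones, and graphical models}

\begin{corollary}[Volume of spectrahedra]\label{cor:vol}
Let $\mathcal S=\{x\in\R^d:A_0+\sum_ix_iA_i\succeq0\}$, where the $A_i$ are symmetric $n\times n$ matrices and $A_0\succ0$. Suppose that $\mathcal S$ contains the ball of radius $r$ about the origin and lies in the ball of radius $R$. Then its volume can be computed deterministically, to any fixed inverse-polynomial relative error, in $\exp(O(n^{1.95}))+n^{O(1)}\log(2R/r)$ operations. The same holds if $\mathcal S$ has up to $n^{1.9}$ additional linear inequalities that are strict at the origin.
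\end{corollary}

This covers the truncated PSD cones of~\cite{CK} with $m\le n^{1.9}$, intersected with any affine subspace that meets their interior. It also covers the set of PSD completions of a partial matrix with any pattern of known entries that includes the diagonal, provided a positive-definite completion is given.

Our second application is the normalizing constant of the $G$-Wishart distribution, which determines marginal likelihoods in Gaussian graphical models. It has a product formula for chordal graphs, while the exact formulas for general graphs involve infinite series~\cite{ULR}.

\begin{corollary}[$G$-Wishart constants]\label{cor:wishart}
Let $G$ be any graph on $n$ vertices, let $2\le\delta\le n^{O(1)}$, and let $n^{-O(1)}I\preceq S\preceq n^{O(1)}I$. The integral of $(\det X)^{(\delta-2)/2}e^{-\inner{S,X}/2}$ over the matrices $X\succ0$ with $X_{ij}=0$ for all non-adjacent $i\ne j$ can be computed deterministically, to any fixed inverse-polynomial relative error, in $\exp(O(n^{1.95}))$ operations.
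\end{corollary}

\paragraph{What is not proved.}
The running time is far from polynomial, and we do not expect the exponent $1.95$ to be optimal. The bound is subexponential in the dimension of the cone. It improves on the oracle algorithms when $d$ is at least about $n^{1.95}$, and it gives nothing new for low-dimensional slices or for polytopes.

\section{Proof of Theorem~\ref{thm:window} via matrix concentration}

The proof has three steps. Integration by parts bounds the expected trace of $X^{-1}$. The Brascamp--Lieb inequality in the Dikin metric then shows that $X$ and $X^{-1}$ concentrate around their means in operator norm, on a scale set by their traces. Finally, we use both concentration bounds to show that $\E X^{-1}$ has no large eigenvalue.

By congruence we may assume $\bar X=I$, so that $I\in L$. Let $p$ be an odd integer in $[\log^2n,\log^2n+2]$. For a random symmetric matrix $M$, write $\norm M_q:=(\E\Tr|M|^q)^{1/q}$. The blocks of $X$ are denoted by $X_b$, and their sizes by $n_b\le n$. Since $t\ge\sqrt n$, the factor $(\det X)^t$ makes all moments below finite and all boundary terms vanish.

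\subsection{Traces and fluctuations}

\begin{lemma}[Trace bounds]\label{lem:trace}
For every block, $\E\Tr X_b\le n$ and $\E\Tr X_b^{-1}\le2n/\sigma$.
\end{lemma}

\begin{proof}
The first bound follows from $\bar X=I$. The vector field $X-I$ is tangent to $L$ and has divergence $d$ there. Integration by parts gives $\E\inner{\Theta-tX^{-1},X-I}=d$. The term with $\Theta$ has mean zero, so
\[
\sum_b\bigl(\E\Tr X_b^{-1}-n_b\bigr)=\frac dt\,.
\]
Every summand is nonnegative, because $X_b+X_b^{-1}\succeq2I$ and $\E X_b=I$. Hence $\E\Tr X_b^{-1}\le n+n^2/t\le2n/\sigma$.
\end{proof}

\begin{lemma}[Operator-norm fluctuations]\label{lem:fluct}
Let $F$ be $X_b$ or $X_b^{-1}$, let $\bar F=\E F$, and let $\rho\ge p^2\,\E\Tr F/t$. Then, with probability at least $1-e^{-2p}$,
\[
\norm{F-\bar F}_\op\lesssim\rho+\sqrt{\rho\,\norm{\bar F}_\op}\,.
\]
\end{lemma}

\begin{proof}
Let $e$ range over an orthonormal basis of $\V$, and put $\partial_eg(X):=\Dd g(X)[X^{1/2}eX^{1/2}]$. The potential of $\mu_{\Theta,t}$ has Hessian $H\mapsto t\norm{X^{-1/2}HX^{-1/2}}_\F^2$ on $E$. Restricting a linear form to a subspace does not increase its norm. Fact~\ref{fact:BL} therefore gives
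\begin{equation}\label{eq:PI}
\Var g\le\frac1t\,\E\sum_e(\partial_eg)^2\,.
\end{equation}
Set $T:=\Tr F$. We have $\partial_eF=\pm F^{1/2}e_bF^{1/2}$, where $e_b$ is the corresponding block of $e$. Since $\sum_ee_bMe_b=\frac12(M+(\Tr M)I)$ for symmetric $M$,
\begin{equation}\label{eq:gamma}
\Gamma:=\sum_e(\partial_eF)^2=\tfrac12(F^2+TF)\preceq TF\,,\qquad
\sum_e(\partial_eT)^2=\norm F_\F^2\le T^2\,.
\end{equation}

\emph{Moments of the trace.} Applying \eqref{eq:PI} to $T^q$ gives $(1-q^2/t)\,\E T^{2q}\le(\E T^q)^2$. We iterate this over $q=1,2,4,\ldots$ up to $2p$. Since $p^2=o(t)$, we obtain $(\E T^{2p})^{1/2p}\le2\,\E T$.

\emph{Moments of the matrix.} Let $X'$ be an independent copy of $X$, with corresponding $F'$ and $\Gamma'$, and set $G:=F-F'$. As $p$ is odd, $\E G^p=0$. For real $u\ne v$,
\[
\Bigl(\frac{u^p-v^p}{u-v}\Bigr)^2\le\frac{p^2}2\,(u^{2p-2}+v^{2p-2})\,.
\]
In an eigenbasis of $G$, this shows that every directional derivative satisfies $\norm{\partial(G^p)}_\F^2\le p^2\Tr(G^{2p-2}(\partial G)^2)$. Apply the tensorized form of \eqref{eq:PI} to each entry of $G^p$ and sum. H\"older's inequality then gives
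\[
\norm G_{2p}^{2p}\le\frac{p^2}t\,\E\Tr\bigl(G^{2p-2}(\Gamma+\Gamma')\bigr)\le\frac{2p^2}t\,\norm G_{2p}^{2p-2}\,\norm\Gamma_p\,.
\]
By \eqref{eq:gamma} and Cauchy--Schwarz, $\norm\Gamma_p\le n^{1/2p}(\E T^{2p})^{1/2p}\norm F_{2p}$, and $n^{1/2p}\le2$. Jensen's inequality gives $\norm{F-\bar F}_{2p}\le\norm G_{2p}$. Hence
\[
\norm{F-\bar F}_{2p}^2\le8\rho\,\bigl(\norm{F-\bar F}_{2p}+2\norm{\bar F}_\op\bigr)\,.
\]
Solving this quadratic inequality and applying Markov's inequality proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Lemma~\ref{lem:trace}, we may apply Lemma~\ref{lem:fluct} to $X_b$ with parameter $p^2/\sigma$, and to $X_b^{-1}$ with $\rho:=2p^2/\sigma^2$. Let $\mathcal E$ be the event that all $2(m+1)$ conclusions hold. It has probability at least $1-e^{-p}$. On $\mathcal E$, we have $X\preceq b_0I$ with $b_0:=Cp^2/\sigma$, which is the upper bound.

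Fix a block, and let $v$ be a unit eigenvector of $\E X_b^{-1}$ for its largest eigenvalue $w$. We claim that $w\lesssim b_0\rho$. We may assume $w\ge\rho$. On $\mathcal E$, we then have $\norm{X_b^{-1}}_\op\lesssim w$ and
\[
X_b^{-1}v=wv+u\qquad\text{with}\quad\norm u\lesssim\sqrt{\rho w}\,.
\]
Multiplying by $X_b^{1/2}$ gives
\[
w\,(v^\T X_bv)^{1/2}\le\norm{X_b^{-1/2}v}+\norm{X_b^{1/2}u}\lesssim\sqrt{b_0\rho w}\,.
\]
Thus $v^\T X_bv\lesssim b_0\rho/w$ on $\mathcal E$. The variable $v^\T X_bv$ is log-concave with mean one. By Fact~\ref{fact:1d}, it is at least one somewhere on $\mathcal E$, which proves the claim.

Consequently $\norm{X_b^{-1}}_\op\lesssim w+\rho\lesssim p^4/\sigma^3$ on $\mathcal E$, for every block. This is the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:prg} via a hybrid argument}

We run the chain \eqref{eq:euler} with a very small step and group its steps into blocks. The main lemma shows that the output depends on the noise of one block essentially through a polynomial of constant degree. Each block can therefore be driven by $O(\log n)$ random bits, and we enumerate all of them.

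Start \eqref{eq:euler} at $y_0=0$, with step $\tau=n^{-A_1}$ and $M=\lceil\tau^{-1}\log^2n\rceil$ steps. Let $g$ be either a coordinate of $y$ in an orthonormal basis of $E$ or the function $U-U(0)$. In both cases, $\norm{\nabla g(y)}_\F\le n^{O(1)}(1+\norm y_\F)$. By condition~(i) and Fact~\ref{fact:strong}(ii), a sufficiently large constant $A_1$ makes $\E g(y_M)$ accurate to any prescribed inverse power of $n$. Set
\[
h:=\lambda^{-2}n^{-3/2-4\gamma}\,.
\]
We may assume $\tau\le h$. Divide the steps into $O(h^{-1}\log^2n)$ consecutive blocks, each of at most $h/\tau$ steps.

\subsection{Polynomial approximation in one block}

Fix a block and fix all noise outside it. Let $\zeta$ be the vector of noise coordinates in the block, and let $(y_i^0)$ be the trajectory with $\zeta=0$.

\begin{lemma}[One-block replacement]\label{lem:block}
For every constant $A_2$, there is a constant $k$ with the following property. If the coordinates of $\zeta$ are $k$-wise independent standard Gaussians, then $\E g(y_M)$ differs from its value under full independence by at most $n^{-A_2}(1+\norm{y_M^0}_\F)$.
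\end{lemma}

\begin{proof}
For a sequence $w=(w_i)_{i\le M}$ in $E$, write $|w|:=\max_i\norm{w_i}_\F$.

\emph{Linearization.} For $j\le i$, let $J_{i,j}$ be the derivative of $y_i$ with respect to $y_j$ along the trajectory $y^0$. It is a product of maps $I-\tau\nabla^2U$, so its norm is at most $(1-\tau)^{i-j}$. Define
\begin{align*}
S_i&:=\sqrt{2\tau}\sum_{j<i,\ j\text{ in the block}}J_{i,j+1}\xi_j\,,\qquad\qquad
(\mathcal Gw)_i:=-\tau\sum_{j<i}J_{i,j+1}w_j\,,\\
\mathcal N(w)_i&:=\nabla U(y_i^0+w_i)-\nabla U(y_i^0)-\nabla^2U(y_i^0)w_i\,.
\end{align*}
Then $|\mathcal Gw|\le|w|$. The true trajectory is $y=y^0+S+R$, where $R$ solves
\[
R=\Psi(R):=\mathcal G\mathcal N(S+R)\,.
\]
This equation determines $R_i$ from the earlier terms, so its solution is unique.

\emph{The linear term.} Write $S_i=\sum_a\zeta_aS_{i,a}$ with fixed matrices $S_{i,a}$. Under full independence, $S_i$ is a Gaussian vector in $\V$ with covariance at most $2hI$. An orthonormal basis of $\V$ satisfies $\sum_ee^2\preceq nI$, so $\sum_aS_{i,a}^2\preceq2hnI$. For every fixed integer $p$, the noncommutative Khintchine inequality~\cite{Buc} and the Gaussian moment bounds give
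\[
\E\Tr S_i^{2p}\le\nu\,(4phn)^p\,,\qquad\E\norm{S_i}_\F^{2p}\le(4phn^2)^p\,.
\]
Both left-hand sides are expectations of polynomials of degree $2p$ in $\zeta$. The bounds therefore also hold under $k$-wise independence with $k\ge2p$. Let $\mathcal A$ be the event that, for all $i$,
\[
\norm{S_i}_\op\le s_1:=n^{1/2+\gamma}\sqrt h\qquad\text{and}\qquad\norm{S_i}_\F\le s_2:=n^{1+\gamma}\sqrt h\,.
\]
Under either law, $\Prob(\mathcal A^c)=O_p(Mn^{2-2p\gamma})$.

\emph{The nonlinear term.} Work on $\mathcal A$. Set $r:=C_2\lambda s_1s_2$ and $\eta:=\lambda(s_1+2r)$. Our choice of $h$ gives
\[
\lambda s_1=n^{-1/4-\gamma}\,,\qquad\lambda s_2=n^{1/4-\gamma}\,,\qquad\lambda r=C_2n^{-2\gamma}\,,
\]
so $C_2\eta\le n^{-\gamma}$. On the ball $|R|\le2r$, we have $\lambda\norm{S_i+R_i}_\op\le\eta$. By condition~(ii) with $j=2$, the map $\Psi$ is $C_2\eta$-Lipschitz on this ball, and $|\Psi(0)|\le r/2$. Hence $\Psi$ maps the ball into $\{|R|\le r\}$, and its fixed point there is the true remainder.

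For a large constant $q$, define $\Psi_q$ by replacing $\mathcal N$ with its Taylor polynomial of degree $q$. By condition~(ii), on the ball,
\[
|\Psi_q-\Psi|\le\veps_q:=C_{q+1}\eta^q(s_2+2r)\le r\,.
\]
The iterates $R^{(0)}:=0$ and $R^{(l+1)}:=\Psi_q(R^{(l)})$ thus remain in the ball, and
\[
|R^{(q)}-R|\le(C_2\eta)^qr+2\veps_q=O_q(n^{1-\gamma q})\,.
\]
Each $R^{(q)}_i$ is a polynomial in $\zeta$ of degree at most $q^q$.

Let $P(\zeta)$ be the Taylor polynomial of $g$ of degree $q+1$ at $y_M^0$, evaluated at the increment $S_M+R_M^{(q)}$. Its degree is at most $k_0:=(q+1)q^q$. The Taylor remainder vanishes for a coordinate function. For $g=U-U(0)$ it is at most $C_{q+1}\eta^q(s_2+2r)^2$, again by condition~(ii). Together with the gradient bound on $g$, this gives, on $\mathcal A$,
\begin{equation}\label{eq:on-event}
|g(y_M)-P(\zeta)|\le O_q\bigl(n^{A_3-\gamma q}\bigr)\,(1+\norm{y_M^0}_\F)\,,
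\end{equation}
where $A_3$ does not depend on $q$.

\emph{The exceptional event.} For every $\zeta$, both $|g(y_M)-g(y_M^0)|$ and $|P(\zeta)-g(y_M^0)|$ are at most
\[
n^{O_q(1)}(1+\norm\zeta)^{k_0}(1+\norm{y_M^0}_\F)\,.
\]
For the first quantity, we use that each step of the chain is a contraction. For the second, we bound the operator norms in condition~(ii) by Frobenius norms. The vector $\zeta$ has $n^{O(1)}$ standard Gaussian coordinates, so its fixed moments are $n^{O(1)}$ under either law. By Cauchy--Schwarz, the contribution of $\mathcal A^c$ to $\E|g(y_M)-P(\zeta)|$ is at most $n^{O_q(1)}\,\Prob(\mathcal A^c)^{1/2}(1+\norm{y_M^0}_\F)$.

Choose $q$ large enough for \eqref{eq:on-event}, then $p$ large enough for the last bound, and set $k:=\max\{k_0,2p\}$. The two laws give the same value of $\E P(\zeta)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prg}}

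\begin{proof}[Proof of Theorem~\ref{thm:prg}]
Use independent sources for different blocks, and replace the blocks one at a time. In each hybrid, $\E\norm{y_M^0}_\F\le n^{O(1)}$, because the chain is contractive and the noise has Gaussian marginals. With $A_2$ large, Lemma~\ref{lem:block} makes the total change in $\E g(y_M)$ smaller than any prescribed inverse power of $n$.

It remains to discretize the sources. Let $Q=n^{O(1)}$ be a power of two exceeding the number of coordinates in a block. The values of a random polynomial of degree less than $k$ over the field with $Q$ elements give $k$-wise independent uniform variables $u_a\in\{0,\ldots,Q-1\}$. If the $\omega_a$ are independent and uniform on $[0,1]$, then $\Phi^{-1}((u_a+\omega_a)/Q)$ are $k$-wise independent standard Gaussians. The algorithm uses $\Phi^{-1}((u_a+\frac12)/Q)$ in their place, with mean square error $O(Q^{-1/2})$ per coordinate. The output $y_M$ is $\sqrt{2\tau}$-Lipschitz in each $\xi_i$, so a large enough $Q$ makes the resulting error as small as required. Rounding errors in the drift are handled in the same way.

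Each block has $Q^k=n^{O(1)}$ seeds. Averaging over all choices takes $\exp(O(h^{-1}\log^3n))$ operations, and $h^{-1}\log^3n=O(\lambda^2n^{3/2+5\gamma})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} via Wishart mixtures}

Throughout this section,
\[
\sigma:=n^{-1/18}\,,\qquad\beta:=\lceil\sigma n\rceil\,.
\]
We first combine Theorems~\ref{thm:window} and~\ref{thm:prg} to compute expectations when $t\ge\beta$ and the mean is roughly known. Annealing in $t$ then supplies the mean and the normalizing constant. The last step reduces every exponent $\alpha\ge0$ to this case.

\subsection{Expectations from a rough mean}

Fix $\Theta'\succ0$, and write
\[
\psi(X):=\inner{\Theta',X}-\log\det X\,,\qquad\mu_t:\propto e^{-t\psi}\quad\text{on }\K\,.
\]
Let $\E_t$ denote expectation under $\mu_t$, and set $\bar X_t:=\E_tX$.

\begin{lemma}[One annealing step]\label{lem:step}
Let $\beta\le t\le n^{O(1)}$. Given $B\in\K$ with $\frac14B\preceq\bar X_t\preceq4B$, we can compute $\E_t\psi$ and $B^{-1/2}\bar X_tB^{-1/2}$ to any fixed inverse-polynomial additive error in $\exp(O(n^{1.95}))$ operations. The estimate of $\bar X_t$ lies in $L$.
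\end{lemma}

\begin{proof}
By congruence, assume $B=I$. This changes $\psi$ by a known constant. Theorem~\ref{thm:window} gives explicit numbers $a<b$ with $b/a=\widetilde O(\sigma^{-4})$ such that
\[
\Omega':=\{X\in L:2aI\preceq X\preceq\tfrac b2I\}\ \subseteq\ \Omega:=\{X\in L:aI\preceq X\preceq bI\}
\]
and $\mu_t(\Omega')\ge1-\delta$, where $\delta:=e^{-\log^2n}$.

\emph{A smooth potential.} Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[a,b]$, and supported in $[a/2,2b]$, with $|\chi^{(i)}(u)|=O_i(u^{-i})$. Put
\[
\omega:=(2b)^{-2}\,,\qquad\phi(u):=\chi(u)\,(u^{-2}-\omega)\,.
\]
Define $f:\R\to\R$ by $f''=\omega+\phi$ and $f=-\log$ on $[a,b]$. Then $\omega\le f''\le4/a^2$. For $y\in E$, set
\[
X=I+\frac y{\sqrt{t\omega}}\,,\qquad U(y):=t\,\bigl(\inner{\Theta',X}+\Tr f(X)\bigr)\,,
\]
and let $\widetilde\mu\propto e^{-U}$ on all of $L$. We have $U=t\psi$ on $\Omega$. In an eigenbasis of $X$, the Hessian of $\Tr f(X)$ multiplies each entry by a divided difference of $f'$. Hence
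\[
I\preceq\nabla^2U\preceq\kappa I\,,\qquad\kappa:=16b^2/a^2=\widetilde O(n^{4/9})\,.
\]
Let $\ell:=a\sqrt{t\omega}=2\sqrt{t/\kappa}$, and note that $\ell\ge1$.

Write $\phi(u)=\int\widehat\phi(s)e^{\mathrm isu}\,\D s$. Up to an affine function of $X$, the gradient $f'(X)$ equals $\int\widehat\phi(s)\,(e^{\mathrm isX}-I)/(\mathrm is)\,\D s$. By Duhamel's formula and the unitarity of $e^{\mathrm isX}$, the $j$-th derivative of $e^{\mathrm isX}$ in directions $H_1,\ldots,H_j$ has Frobenius norm at most $|s|^j\norm{H_1}_\F\prod_{i\ge2}\norm{H_i}_\op$. Cauchy--Schwarz and Plancherel's theorem give
\[
\int|s|^{j-1}|\widehat\phi(s)|\,\D s\lesssim\bigl(\norm{\phi^{(j-1)}}_{L^2}\norm{\phi^{(j)}}_{L^2}\bigr)^{1/2}=O_j(a^{-j-1})\,.
\]
After rescaling and projecting onto $E$, the coefficient in condition~(ii) of Theorem~\ref{thm:prg} is at most
\[
O_j\bigl(t\,(t\omega)^{-(j+1)/2}a^{-j-1}\bigr)=O_j(\kappa\ell^{1-j})=O_j\bigl((\kappa/\ell)^{j-1}\bigr)\qquad\text{for }j\ge2\,.
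\]
Since $\kappa/\ell\le\kappa^{3/2}/\sqrt\beta=\widetilde O(n^{7/36})$, condition~(ii) holds with $\lambda=n^{1/5}$.

\emph{Comparison of the measures.} The two densities are proportional on $\Omega$, so $\widetilde\mu(\Omega)\le(1+2\delta)\,\widetilde\mu(\Omega')$. In the variable $y$, the set $\Omega$ contains the $\ell$-neighborhood of $\Omega'$. Write $\widetilde\mu(\Omega')=\Phi(z)$. Fact~\ref{fact:strong}(i) gives
\[
2\delta\,\Phi(z)\ge\Phi(z+1)-\Phi(z)\gtrsim\min\{\Phi(z),1-\Phi(z)\}\,.
\]
This forces $1-\Phi(z)\lesssim\delta$. Thus $\mu_t$ and $\widetilde\mu$ have the same conditional law on $\Omega$, and both give $\Omega$ probability $1-O(\delta)$.

The set $\Omega$ has polynomial diameter in the variable $y$ and contains $y=0$. By Fact~\ref{fact:strong}(ii), the minimizer of $U$ has norm $n^{O(1)}$. Hence $\norm{\nabla U(0)}_\F\le n^{O(1)}$, and $X$ has polynomial second moments under $\widetilde\mu$. The same holds under $\mu_t$, by Fact~\ref{fact:1d} applied to $\Tr X$. By Fact~\ref{fact:tail}, $t\psi$ and $U$ are within $O(d)$ of their minima in $L^2(\mu_t)$ and $L^2(\widetilde\mu)$, respectively. They agree on $\Omega$, so their minima differ by $O(d)$. Cauchy--Schwarz now shows that $\bar X_t-\E_{\widetilde\mu}X$ and $t\,\E_t\psi-\E_{\widetilde\mu}U$ are negligible.

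Finally, apply Theorem~\ref{thm:prg} with $\gamma=1/100$. The exponent of the running time is $O(n^{2/5+3/2+1/20})=O(n^{1.95})$. The estimate of the mean is an average of points of $L$.
\end{proof}

\subsection{Annealing in the barrier weight}

\begin{proposition}[Large exponents]\label{prop:inner}
For tame data $(\Theta,t_0)$ with $t_0\ge\beta$, we can compute $Z(\Theta,t_0)$ to any fixed inverse-polynomial relative error $\veps$ in $\exp(O(n^{1.95}))$ operations.
\end{proposition}

\begin{proof}
Take $\Theta'=\Theta/t_0$, and let $Z_t:=\int_\K e^{-t\psi}$. For every $t_1\ge t_0$,
\begin{equation}\label{eq:TI}
\log Z(\Theta,t_0)=\log Z_{t_1}+\int_{t_0}^{t_1}\E_t\psi\,\D t\,.
\end{equation}

\emph{The starting weight.} The function $\psi$ is self-concordant, and tameness gives $\psi(I)-\min\psi\le n^{O(1)}$. Damped Newton steps therefore find its minimizer $X_*$, to any inverse-polynomial accuracy, in $n^{O(1)}$ operations~\cite{NN}. For $H\in E$, write $\norm H_*:=\norm{X_*^{-1/2}HX_*^{-1/2}}_\F$ and $\psi_*:=\psi(X_*)$. Self-concordance gives
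\begin{align*}
\psi(X_*+H)-\psi_*&\ge\norm H_*-\log(1+\norm H_*)\,,\\
\bigl|\psi(X_*+H)-\psi_*-\tfrac12\norm H_*^2\bigr|&\le\norm H_*^3\qquad\text{if }\norm H_*\le\tfrac12\,.
\end{align*}
Choose $t_1:=t_0+C'n^6/\veps^2$, with $C'$ a large constant. By Fact~\ref{fact:tail} and the first inequality, $\mu_{t_1}$ has negligible mass outside the ball $\norm{X-X_*}_*\le Cn/\sqrt{t_1}$, and $\E_{t_1}\norm{X-X_*}_*\lesssim n/\sqrt{t_1}$. On that ball, the cubic error in $t_1\psi$ is $O(n^3/\sqrt{t_1})$. Hence
\[
Z_{t_1}=(1\pm\veps/10)\,e^{-t_1\psi_*}\,(2\pi/t_1)^{d/2}\,\bigl(\det\nabla^2\psi(X_*)|_E\bigr)^{-1/2}\,,
\]
and $X_*$ is a valid choice of $B$ in Lemma~\ref{lem:step} at $t=t_1$.

\emph{The schedule.} Decrease $t$ from $t_1$ to $t_0$ in steps of size at most $\Delta:=c\veps/n^2$. Facts~\ref{fact:tail} and~\ref{fact:1d} give, for every vector $v$,
\[
\Bigl|\frac{\D}{\D t}\,v^\T\bar X_tv\Bigr|=\bigl|\Cov_t(v^\T Xv,\psi)\bigr|\lesssim\frac dt\,v^\T\bar X_tv\,.
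\]
Thus $\bar X_t$ changes by at most a factor $2$, in the semidefinite order, during one step. The estimate of $\bar X_t$ returned by Lemma~\ref{lem:step} is therefore a valid $B$ for the next step. Errors do not accumulate, because the accuracy in that lemma does not depend on which valid $B$ is used.

The function $t\mapsto\E_t\psi$ is nonincreasing and takes values in $[\psi_*,\psi_*+O(d/t_0)]$. The Riemann sum for \eqref{eq:TI} thus has error $O(\Delta d)\le\veps/10$. We compute each of its $n^{O(1)}$ values to accuracy $\veps/(10t_1)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Centering.} Starting from $X_0$, we take $O(1+\Delta_0)$ damped Newton steps on $\inner{\Theta,X}-\log\det X$ and reach a point with Newton decrement at most $1/2$~\cite{NN}. A congruence moves this point to $I$. The bound on the decrement then says that $\norm{\Pi_E(\Theta-I)}_\F\le1/2$, where $\Pi_E$ is the orthogonal projection onto $E$. Replacing $\Theta$ by $I+\Pi_E(\Theta-I)$ multiplies the integrand by a known constant. We may therefore assume that $I\in L$ and $\frac12I\preceq\Theta\preceq\frac32I$, so the data $(\Theta,\alpha)$ are tame.

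\emph{The mixture.} For $z=(V,u)\in\R^{n\times2\beta}\times\R^m$, define
\[
\Xi(z):=VV^\T\oplus\Diag(e^{u_1},\ldots,e^{u_m})\,,\qquad
w(z):=\pi^{-n\beta}\prod_{i=1}^m\frac{e^{\beta u_i}}{(\beta-1)!}\,.
\]
For each $X\succ0$, the function
\[
z\mapsto w(z)\,(\det X)^\beta e^{-\inner{\Xi(z),X}}
\]
is a probability density. Under it, the columns of $V$ are independent centered Gaussians whose covariance is half the inverse of the large block of $X$. Each $e^{u_i}$ is a Gamma variable of shape $\beta$ divided by the $i$-th scalar block. By Fubini's theorem,
\begin{equation}\label{eq:mixture}
Z(\Theta,\alpha)=\int G(z)\,\D z\,,\qquad G(z):=w(z)\,Z\bigl(\Theta+\Xi(z),\,\alpha+\beta\bigr)\,.
\end{equation}
Moreover, $G/Z(\Theta,\alpha)$ is the marginal density of $z$ when $X\sim\mu_{\Theta,\alpha}$.

\emph{The grid.} By Lemma~\ref{lem:crude}, the spectrum of $X$ lies between two fixed powers of $n$, except with probability $\veps/20$. Gaussian and Gamma tail bounds then show that a box
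\[
\mathcal B=\{|V_{ij}|\le n^{O(1)},\ |u_i|\le O(\log n)\}
\]
carries all but a fraction $\veps/10$ of the integral \eqref{eq:mixture}. For $z\in\mathcal B$, the data $(\Theta+\Xi(z),\alpha+\beta)$ are tame. Let $Y\oplus\Diag(s)$ be the mean of the corresponding measure. Then
\[
\nabla_V\log G=-2YV\,,\qquad\partial_{u_i}\log G=\beta-e^{u_i}s_i\,.
\]
By Lemma~\ref{lem:crude}, $\log G$ is $n^{O(1)}$-Lipschitz on $\mathcal B$. A Riemann sum with inverse-polynomial mesh therefore approximates $\int_{\mathcal B}G$ within a factor $1\pm\veps/10$. The number of grid points is
\[
n^{O(\beta n+m)}=\exp\bigl(O(n^{35/18}\log n)\bigr)=\exp\bigl(O(n^{1.95})\bigr)\,.
\]
Since $\alpha+\beta\ge\beta$, Proposition~\ref{prop:inner} evaluates $G$ at each grid point within a factor $1\pm\veps/10$, in $\exp(O(n^{1.95}))$ operations. All terms are positive, so the sum has the required relative error.
\end{proof}

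\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
Let $X(x)\in\V$ be the block-diagonal matrix formed by the pencil and the slacks of the linear inequalities. The affine map $x\mapsto X(x)$ is injective because $\mathcal S$ is bounded, and it multiplies volume by the square root of a Gram determinant. Apply Theorem~\ref{thm:main} to its image, with $\Theta=0$, $\alpha=0$, and $X_0=X(0)$. If $x\in\mathcal S$, then $-(r/R)x\in\mathcal S$, which gives $X(x)\preceq(1+R/r)X_0$. Hence $\Delta_0\le\nu\log(1+R/r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wishart}]
Let $L$ be the subspace of symmetric matrices supported on the diagonal and the edges of $G$. Apply Theorem~\ref{thm:main} with $\Theta=S/2$, $\alpha=(\delta-2)/2$, and $X_0=I$. The bounds on $S$ give $\Delta_0\le n^{O(1)}$. Lebesgue measure in the free entries differs from the Frobenius measure on $L$ by an explicit power of $\sqrt2$.
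\end{proof}

\appendix
\section{Deferred preliminaries}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:tail}]
For any point $x_0$ of the domain, convexity and a change of variables give
\[
\int e^{-(P(x)+P(x_0))/2}\,\D x\le\int e^{-P((x+x_0)/2)}\,\D x\le2^d\int e^{-P(x)}\,\D x\,.
\]
Divide by $\int e^{-P}$ and let $P(x_0)$ tend to $\inf P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $P(X):=\inner{\Theta,X}-t\log\det X$, and let $\theta$ be the least eigenvalue of $\Theta$. For $t>0$ and $u>0$, we have $t\log u\le\frac\theta2u+t\log\frac{2t}\theta$. Applying this to the eigenvalues of $X$ gives
\[
P(X)\ge\frac\theta2\Tr X-n^{O(1)}\,,
\]
which also holds for $t=0$. By Fact~\ref{fact:tail}, $\E P\le P(I)+O(d)$. Hence $\E\Tr X\le n^{O(1)}$, and Markov's inequality gives the upper spectral bound.

For $s\in(0,1)$, the map $X\mapsto sI+(1-s)X$ sends $\K$ into $\K\cap\{X\succeq sI\}$ and has Jacobian $(1-s)^d$. It multiplies the density by at least $(1-s)^{t\nu}e^{-s\Tr\Theta}$. Therefore
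\[
\Prob(X\succeq sI)\ge(1-s)^{d+t\nu}e^{-s\Tr\Theta}\ge1-s\,(d+t\nu+\Tr\Theta)\,.
\]
An inverse-polynomial choice of $s$ completes the proof.
\end{proof}

\end{document}
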